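# A short proof of the trichotomy for acyclic measured graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tserunyan and Tucker-Drob proved that an acyclic measure-class-preserving graph is smooth, amenable and nowhere smooth, or nowhere amenable according as its components have no nonvanishing ends, one or two, or a nonempty closed perfect set of them. We give a short, self-contained proof for all locally countable graphs. It consists of two mass transports in the Maharam extension.

## 1. Introduction

Let $T$ be a locally countable acyclic Borel graph on a standard probability space $(X,\mu)$. Write $E$ for its connectedness relation and $[x]$ for the component of $x$. Assume that $T$ is *measure-class-preserving* (mcp): the union of the components meeting a null set is null. Then there is a Borel function $(x,y)\mapsto\rho^x(y)\in(0,\infty)$ on $E$, the *Radon–Nikodym cocycle* [KM, §8], such that $\rho^x(z)=\rho^x(y)\rho^y(z)$ and

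$$
\int\sum_{y\in[x]}h(x,y)\,d\mu(x)=\int\sum_{y\in[x]}h(y,x)\,\rho^x(y)\,d\mu(x) \tag{1}
$$

for every Borel $h:E\to[0,\infty]$.

The relation $E$ is *smooth* if it has a Borel *transversal*, a set meeting each component exactly once. It is *amenable* if, after discarding an invariant null set, there are probability vectors $m^k_x$ on $[x]$, with $m^k_x(y)$ Borel in $(x,y)$, such that

$$
\lim_{k\to\infty}\|m^k_x-m^k_y\|_1=0\qquad\text{for all }(x,y)\in E. \tag{2}
$$

It is *nowhere smooth* (*nowhere amenable*) if it is not smooth (amenable) on any invariant Borel set of positive measure.

Deleting an edge $vu$ splits its component into two *half-spaces*. The one containing $u$ has *root* $u$ and is called a *branch at* $v$. An *end* is a class of rays, two rays being equivalent if they share a tail. A half-space *contains* an end if it contains a ray of that class. The sets of ends contained in half-spaces form a basis for a Hausdorff topology on the ends of a component.

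An end $\xi$ of $[x]$ is *nonvanishing* if $\limsup_{y\to\xi}\rho^x(y)>0$. Explicitly, there is an $\varepsilon>0$ such that every half-space containing $\xi$ has a vertex $y$ with $\rho^x(y)>\varepsilon$. Otherwise $\xi$ is *vanishing*.

**Theorem** (Tserunyan and Tucker-Drob [TT1, Theorem 1.1]).

- **(a)** *$E$ is smooth on a conull set if and only if all ends of almost every component are vanishing.*
- **(b)** *$E$ is amenable and nowhere smooth if and only if almost every component has exactly one or two nonvanishing ends.*
- **(c)** *$E$ is nowhere amenable if and only if, in almost every component, the set of nonvanishing ends is nonempty, closed, and has no isolated points.*

### Previous work

When $\rho\equiv1$, the characterization of amenability is due to Adams [A2]. To my knowledge, the only available proof of the general theorem is the one in [TT1]. The papers [TT2] and [CTT] quote it, although [CTT] argues directly, for locally finite graphs, for smoothness and for the absence of isolated points.

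The proof in [TT1] uses Adams's end selection theorem [A1] to reduce the hard case to the graph of a function. It develops the Radon–Nikodym core, proves by a recursive construction that backward geodesics have finite weight, and deduces through further reductions that back ends vanish. Closedness in (c) rests on that result and on an analysis of two-ended functions. Part (a) uses transfinite pruning and analytic boundedness.

The authors also announce generalizations, and another proof of one key lemma through an extension of a theorem of Carrière and Ghys. As far as I know, these have not appeared.

### What is new

The contribution of this note is a proof of the full theorem that needs none of this machinery and does not assume Adams's theorem. Its only inputs are (1), basic measure theory, and the Luzin–Novikov theorem for measurability.

On $X$, weights are defined only up to a scalar on each component, so "the vertices of weight greater than $\varepsilon$" is not a well-defined set. In the Maharam extension [M] it is a Borel set of *finite invariant measure*. One mass transport there (Lemma 1) gives the topological statements and part (a). A second (Lemma 3) shows directly from (2) that an amenable graph has at most two nonvanishing ends.

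Sections 2–4 contain the whole proof. Section 5, which is not needed for it, recovers the result that [TT1] calls its most difficult ingredient.

Nearest-point transports and trifurcation counts are standard in percolation theory [BK, BLPS, AL], and weighted trifurcations appear in [CTT]. Restricting to levels of the weight to recover unimodularity appears in [T]. Lemma 1 is a variant of the pruning lemma of [TT1, §2]. The essential difference is that our set $B$ may depend on the scale of the weights.

### Conventions

By the Luzin–Novikov theorem [K, 18.10], there are Borel maps $g_i$ with $[x]=\{g_i(x):i\in\mathbb N\}$. Thus quantifying, counting and summing over the vertices or half-spaces of a component preserves Borelness. We use this without comment.

We also use two evident facts about trees.

- **(T1)** If a vertex $v$ lies in a half-space $U$, then all but one of the branches at $v$ are contained in $U$.
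- **(T2)** Let $u_0,u_1,\dots$ be a ray with end $\xi$, and let $U_i$ be the branch at $u_{i-1}$ with root $u_i$. The $U_i$ decrease to the empty set, and every half-space containing $\xi$ contains some $U_i$.

## 2. The Maharam extension

Put

$$
Y=X\times(0,\infty),\qquad d\nu=d\mu(x)\,s^{-2}ds,\qquad w(x,s)=s .
$$

Join $(x,s)$ to $(y,s\rho^x(y))$ whenever $xy$ is an edge of $T$. By the cocycle identity, the component of $u=(x,s)$ is

$$
[u]=\{(y,s\rho^x(y)):y\in[x]\}.
$$

This is a copy of the tree $[x]$, and on it the weight $w$ equals $s\rho^x$. The sets

$$
A_n=\{w>1/n\}\qquad(n\ge1)
$$

have finite measure, namely $\nu(A_n)=n$.

On $Y$ the *mass transport principle* holds without a cocycle: for every nonnegative Borel $h$,

$$
\int\sum_{v\in[u]}h(u,v)\,d\nu(u)=\int\sum_{v\in[u]}h(v,u)\,d\nu(u). \tag{3}
$$

To see this, apply (1) to $H(x,y)=\int_0^\infty h\big((x,s),(y,s\rho^x(y))\big)s^{-2}ds$. The left sides of (1) and (3) agree. So do the right sides, because the substitution $r=s\rho^x(y)$ gives

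$$
\rho^x(y)\int_0^\infty h\big((y,r),(x,r\rho^y(x))\big)\frac{dr}{r^2}
=\int_0^\infty h\big((y,s\rho^x(y)),(x,s)\big)\frac{ds}{s^2}.
$$

We call $h(u,v)$ the mass sent from $u$ to $v$. Taking $h(u,v)=1_D(u)$ in (3) shows that the components meeting a null set $D$ form a null set. We may therefore speak of almost every component of $Y$.

Call a set $U\subseteq[x]$ **large** if, for some $\varepsilon>0$, infinitely many $y\in U$ satisfy $\rho^x(y)>\varepsilon$. A finite union of sets that are not large is not large. Call a vertex a **fork** if at least three branches at it are large.

The notions *large*, *fork* and *nonvanishing* are unchanged when all weights in a component are multiplied by a constant. So they mean the same in $[x]$ as in each of its copies in $Y$, weighted by $w$. In particular, a subset of a component of $Y$ is large exactly when it has infinite intersection with some $A_n$. By Fubini's theorem, a statement about these notions that holds in almost every component of $Y$ also holds in almost every component of $X$.

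## 3. Three lemmas

**Lemma 1.** *Let $B\subseteq Y$ be Borel. In almost every component that meets $B$, every large half-space contains infinitely many points of $B$.*

*Proof.* If $[u]$ meets $B$, let $p(u)$ be the vertex nearest to $u$ in the subtree spanned by $B\cap[u]$. Fix $n$, and let each such $u\in A_n$ send mass $1$ to $p(u)$. The total mass sent is at most $\nu(A_n)<\infty$. By (3), the set $p^{-1}(v)\cap A_n$ is finite for almost every $v$. Hence, in almost every component, no fibre of $p$ is large.

Now let $U$ be a half-space in such a component, and suppose $U\cap B$ is finite. If $U\cap B$ is empty, then $p$ is constant on $U$. Otherwise $p$ maps $U$ into the finite subtree spanned by $U\cap B$ and the root of $U$. In both cases finitely many fibres of $p$ cover $U$, so $U$ is not large. ∎

**Lemma 2.** *The following hold in almost every component of $Y$, and hence of $X$.*

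1. *An end is nonvanishing if and only if every half-space containing it is large.*
2. *A half-space is large if and only if it contains a nonvanishing end.*
3. *The set $N$ of nonvanishing ends is closed. It has at least three points if and only if the component has a fork, and in that case it has no isolated points.*

*Proof.* Let $B_n$ be the set of vertices at which infinitely many branches meet $A_n$. Work in a component where the conclusion of Lemma 1 holds for every $A_n$, every $B_n$, and the set of forks.

*Part 1.* Suppose $\xi$ is nonvanishing. Then some $A_n$ meets every half-space containing $\xi$. By (T2) it meets each of them in an infinite set, so they are all large.

Conversely, choose $n$ such that $A_n$ meets the component. By Lemma 1, this one set $A_n$ meets every large half-space. So if all half-spaces containing $\xi$ are large, then $\xi$ is nonvanishing.

*Part 2.* The "if" direction follows from Part 1. For the converse, let $U$ be a large half-space with root $u$, and choose $n$ with $U\cap A_n$ infinite. The set $U\setminus\{u\}$ is a union of branches at $u$. We claim that one of these branches is large.

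- If $u\notin B_n$, only finitely many of them meet $A_n$, so one contains infinitely many points of $A_n$.
- If $u\in B_n$, then $U\cap B_n$ is infinite by Lemma 1, so one of them contains a vertex of $B_n$. By (T1), that branch contains infinitely many points of $A_n$.

Iterating the claim gives a decreasing sequence of large half-spaces whose roots form a ray in $U$. The end of this ray is nonvanishing by (T2) and Part 1.

*Part 3.* By Part 1, the vanishing ends are those contained in some half-space that is not large. They form an open set, so $N$ is closed.

Any three distinct ends lie in three distinct branches at some vertex. So Part 2 shows that $|N|\ge3$ exactly when there is a fork.

Suppose there is a fork, and let $U$ be a half-space containing a point of $N$. Then $U$ is large, so it contains a fork by Lemma 1. By (T1) it contains two large branches at that fork, and hence two points of $N$. Thus no point of $N$ is isolated. ∎

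**Lemma 3.** *If $E$ is amenable on an invariant Borel set $Z\subseteq X$, then the set $F$ of forks in $Z$ is null.*

*Proof.* Discard an invariant null set so that (2) holds throughout $Z$. For $u=(x,s)$ with $x\in Z$, let $m^k_u$ be the copy of $m^k_x$ on $[u]$. These vectors again satisfy (2). Put $B=F\times(1,\infty)$, so that $\nu(B)=\mu(F)<\infty$.

For $u,v\in B$ in the same component, let $u$ send to $v$ the mass

$$
h_k(u,v)=m^k_u\big(\{z: v\text{ is the first point of }B\text{ after }u\text{ on the path from }u\text{ to }z\}\big).
$$

No other mass is sent. For fixed $u$ the displayed sets are disjoint, so each $u\in B$ sends at most $1$ in total.

Let $v\in B$, and let $U_1,U_2,U_3$ be distinct large branches at $v$. By Lemma 1, for almost every $v\in B$ each $U_i$ meets $B$. Take $u_i\in U_i\cap B$ as close to $v$ as possible. For every $z\notin U_i$, the path from $u_i$ to $z$ passes through $v$, and $v$ is its first point of $B$ after $u_i$. Since the $U_i$ are disjoint, the total mass $r_k(v)$ received by $v$ satisfies

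$$
r_k(v)\ \ge\ \sum_{i=1}^3\big(1-m^k_{u_i}(U_i)\big)\ \ge\ 2-\sum_{i=1}^3\|m^k_{u_i}-m^k_v\|_1 .
$$

The right side tends to $2$ as $k\to\infty$. Fatou's lemma and (3) now give

$$
2\nu(B)\ \le\ \liminf_{k\to\infty}\int_B r_k\,d\nu\ \le\ \nu(B).
$$

Hence $\mu(F)=\nu(B)=0$. ∎

## 4. Proof of the Theorem

Discard an invariant null set so that Lemma 2 holds in every component of $X$. Partition $X$ into three invariant Borel sets:

- $X_a$, the union of the components with no large half-space;
- $X_b$, the union of those with a large half-space but no fork;
- $X_c$, the union of those with a fork.

By Lemma 2, the components in $X_a$, $X_b$ and $X_c$ satisfy the conditions on ends in (a), (b) and (c), respectively. These conditions are mutually exclusive. So the right side of (a), (b) or (c) holds exactly when the corresponding set is conull. We now determine the behaviour of $E$ on each set.

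**$E$ is smooth on $X_a$.** A component $[x]\subseteq X_a$ is a single vertex or a union of two half-spaces, so it is not large. Hence $\rho^x$ attains its maximum on a finite nonempty set, which depends only on the component. Taking the least point of this set in a fixed Borel linear order on $X$ gives a Borel transversal.

**$E$ is nowhere smooth on $X_b$.** Suppose an invariant Borel set $Z\subseteq X_b$ has a Borel transversal $D$. Then $D\times(0,\infty)$ meets each component of $Z\times(0,\infty)$ exactly once. Each of these components has a large half-space, so $Z$ is null by Lemma 1.

**$E$ is amenable on $X_b$.** For $x\in X_b$, consider the one or two rays from $x$ to the nonvanishing ends. Let $R_k(x)$ be the set of their vertices within distance $k$ of $x$. This is a Borel assignment: by Lemma 2, a vertex $y\neq x$ lies on one of these rays exactly when the half-space with root $y$ that omits $x$ is large.

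We have $|R_k(x)|>k$, and $|R_k(x)\,\triangle\,R_k(y)|\le4$ for adjacent $x,y$. So the uniform probability vectors on the sets $R_k(x)$ satisfy (2).

**$E$ is nowhere amenable on $X_c$.** If $E$ is amenable on an invariant Borel set $Z\subseteq X_c$, then the forks in $Z$ form a null set by Lemma 3. This set meets every component of $Z$, so $Z$ is null.

Finally, the three properties on the left sides of (a), (b) and (c) pass to invariant Borel subsets. No two of them hold on the same invariant set of positive measure, because smooth implies amenable: take $m^k_x$ to be the point mass at the transversal's point in $[x]$. So the left side of (a), (b) or (c) also holds exactly when the corresponding set $X_a$, $X_b$ or $X_c$ is conull. ∎

## 5. A complement: back ends of functions

In [TT1] the Theorem is deduced from the following proposition. Here its vanishing statement is a consequence of the Theorem, and its summability statement has a separate short proof.

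Let $f:X\to X$ be a countable-to-one Borel map with no periodic points, and suppose that $T$ is the graph joining each $x$ to $f(x)$. The *forward end* of $[x]$ is the end of the ray $x,f(x),f^2(x),\dots$. All other ends are *back ends*.

Assume that $f$ is *nowhere essentially two-ended*: there is no convex Borel set of positive measure on which $T$ is two-ended. In particular:

$(*)$ A Borel set that meets each component in a bi-infinite line or not at all is null.

**Proposition** ([TT1, Theorem 1.2(b)]). *Suppose also that $E$ is nowhere smooth. Then in almost every component $[x]$, the forward end is nonvanishing, every back end is vanishing, and $\rho^x$ is summable along every ray to a back end.*

*Proof.* **Vanishing.** Averaging along forward orbits shows that $E$ is amenable. So almost every component has one or two nonvanishing ends.

Let $K$ be the Borel set of $x$ for which the half-space $\bigcup_{n\ge0}f^{-n}(x)$ is large. By Lemma 2, in almost every component $K$ is the union of the lines joining the forward end to the nonvanishing back ends. If there were two such lines, the component would contain exactly one vertex with three neighbours in $K$. Lemma 1, applied to the lift to $Y$ of the set of such vertices, excludes this almost everywhere.

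Thus $K$ is null by $(*)$. So in almost every component all back ends vanish, and the forward end must be nonvanishing.

**Summability.** Put

$$
S_n(x)=\sup\Big\{\sum_{i=0}^{j}\rho^x(f^i(y)):\ 0\le j\le n,\ f^j(y)=x\Big\},\qquad S=\sup_n S_n .
$$

It suffices to show that $S<\infty$ almost everywhere. With $\sup\emptyset=0$, we have $S_0=1$ and

$$
S_{n+1}(x)=1+\sup_{y\in f^{-1}(x)}\rho^x(y)S_n(y). \tag{4}
$$

Let $D_n(x)$ be the "second largest" term in this supremum. Precisely, it is the supremum of $\min\{\rho^x(y)S_n(y),\rho^x(y')S_n(y')\}$ over distinct $y,y'\in f^{-1}(x)$. Then

$$
S_{n+1}(x)+D_n(x)\le1+\sum_{y\in f^{-1}(x)}\rho^x(y)S_n(y).
$$

By (1), the right side has integral $1+\int S_n\,d\mu$. By induction each $S_n$ is integrable, and since $S_{n+1}\ge S_n$ we obtain $\int D_n\,d\mu\le1$. The $D_n$ increase, so after discarding an invariant null set their limit $D$ is finite everywhere.

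For each $x$, at most one $y\in f^{-1}(x)$ satisfies $\rho^x(y)S(y)>D(x)$. Also, (4) holds with $S$ in place of both $S_n$ and $S_{n+1}$. It follows that $f$ maps the set $L=\{S=\infty\}$ into itself and that every point of $L$ has exactly one preimage in $L$. So $L$ meets each component in a bi-infinite line or not at all, and it is null by $(*)$. ∎
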